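\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cs}{{\mathbb C^*}}
\newcommand{\eL}{\mathbb L}
\newcommand{\mA}{\mathcal A}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[Skeleta via moment coordinates]{Skeleta of open Batyrev--Borisov complete intersections via moment coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

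\begin{abstract}
Let $Z_\beta\subset(\Cs)^n$ be an open Batyrev--Borisov complete intersection near the tropical limit. Ko\v{z}evnikov described a Lagrangian skeleton of $Z_\beta$ and covered it by FLTZ skeleta of quotient fans. We give a short proof of his theorem.

We write down a K\"ahler potential in whose moment coordinates the equations of $Z_\beta$ converge in $C^1$, on a fixed compact set, to a system that does not depend on $\beta$. The Liouville flow of the limit has an explicit Lyapunov function, which determines the skeleton. No adapted potentials, region-by-region estimates or smoothings of stratified spaces are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(A,\lambda)$ be a \emph{Liouville domain}: $A$ is compact, $d\lambda$ is symplectic, and the vector field dual to $\lambda$ points outwards along $\partial A$. Its \emph{skeleton} $\skel(A,\lambda)$ consists of the points whose forward trajectories stay in $A$ for all time. For Weinstein domains, the wrapped Fukaya category can be computed from microlocal sheaves on the skeleton \cite{GPS}, so an explicit skeleton is a natural first step towards homological mirror symmetry. The skeleton depends on $\lambda$, and the difficulty lies in finding a form whose flow can be understood.

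For hypersurfaces in an algebraic torus, a topological skeleton was found in \cite{RSTZ}. It was realised as a Liouville skeleton by Nadler \cite{Nadler} for pairs of pants, and then by Gammage--Shende \cite{GS} and Zhou \cite{Zhou}. Ko\v{z}evnikov \cite{K} extended this to the complete intersections attached to nef partitions by Batyrev and Borisov \cite{Borisov,BB}. The method is to deform the variety by \emph{tailoring} \cite{Mikh,Abou}, to choose a potential adapted to its tropicalisation, and to estimate the Liouville field near each tropical cell. In higher codimension, \cite{K} also constructs isotopies from families of potentials and develops a smoothing theory relative to a fan.

In this paper we choose the potential so that the Liouville flow can be computed exactly in the tropical limit. The dynamics then reduces to one identity, Equation \eqref{eq:lyapunov}.

\subsection{Main results}

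Let $M$, $N$ be dual lattices of rank $n$. Let $\nabla=\nabla_1+\dots+\nabla_r\subset N_\R$, with $r\le n$, be an irreducible nef partition, and let $\Delta=\Delta_1+\dots+\Delta_r\subset M_\R$ be its dual. Let $\mA$ and $\mA_j$ be the sets of non-zero lattice points of $\Delta^\vee=\conv(\nabla_1,\dots,\nabla_r)$ and of $\nabla_j$. Fix a function $h$ on $\Delta^\vee\cap N$, normalised by $h(0)=0$, that induces a refined star-shaped triangulation of $\Delta^\vee$, and let $\Sigma$ be the resulting complete simplicial fan. We write $\sigma(1)\subset\mA$ for the set of ray generators of $\sigma\in\Sigma$, and call $\sigma$ \emph{transversal} if $\sigma(1)$ meets every $\mA_j$. For arbitrary constants $c_\alpha\in\Cs$, put
\[
w_\alpha=c_\alpha e^{-\beta h(\alpha)}z^\alpha,\qquad
Z_\beta=\Big\{z\in M_\Cs:\ \sum_{\alpha\in\mA_j}w_\alpha=1\text{ for }j=1,\dots,r\Big\}.
\]

Let $M_{S^1}=M_\R/2\pi M$. The cotangent bundle $T^*M_{S^1}=M_{S^1}\times N_\R$ has coordinates $(\theta,p)$ and Liouville form $\lambda_0=\langle p,d\theta\rangle$. For $\sigma\in\Sigma$, let $\sigma^\perp\subset M_{S^1}$ be the subgroup annihilated by $\sigma(1)$. The \emph{FLTZ skeleta} \cite{FLTZ} of $\Sigma$ and of its quotients are
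\[
\eL_\Sigma=\bigcup_{\sigma\in\Sigma}\sigma^\perp\times\sigma\subset T^*M_{S^1},\qquad
\eL_{\Sigma/\sigma}=\bigcup_{\tau\supseteq\sigma}\tau^\perp\times\tau/\sigma\subset T^*\sigma^\perp .
\]
We prove the main theorem of \cite{K} in the following form.

\begin{theorem}[Main theorem]\label{thm:main}
There are a compact smooth domain $K_0\subset T^*M_{S^1}$ and a submanifold $S\subset N_\R\setminus\{0\}$, diffeomorphic to the standard sphere $S^{n-r}$, with the following property. For every sufficiently large $\beta$ there is a diffeomorphism $\Psi\colon M_\Cs\to T^*M_{S^1}$ such that, for $\lambda=\Psi^*\lambda_0$ and $K=\Psi^{-1}(K_0)$:
\begin{enumerate}[(i)]
\item $Z_\beta$ is an exact symplectic submanifold of $(M_\Cs,\lambda)$ of codimension $2r$.
\item $A=Z_\beta\cap K$ is a Liouville domain. It is Liouville isomorphic to the domain associated to the affine variety $Z_\beta$ in \cite{Seidel}.
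\item $\Lambda=\skel(A,\lambda)$ is a singular Lagrangian, and $\Psi(\Lambda)=(M_{S^1}\times S)\cap\eL_\Sigma$.
\item $\Lambda$ has an open cover by sets $\Lambda(\sigma)$, anti-indexed by the transversal cones, such that $\Lambda(\sigma)$ is ambient diffeomorphic to $\eL_{\Sigma/\sigma}\times C_\sigma$ for a product of open simplices $C_\sigma$. For $\sigma\subset\tau$, the inclusion $\Lambda(\tau)\hookrightarrow\Lambda(\sigma)$ corresponds to the standard inclusion of FLTZ skeleta.
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on three conventions.
\begin{enumerate}[(a)]
\item The pair $(\lambda_0,K_0)$ is fixed, but $\Psi$ depends on $\beta$. Some such dependence is unavoidable, since for $h|_\mA>0$ the variety $Z_\beta$ eventually misses any given compact set. In \cite{K} it enters through the rescaled logarithm and the tailoring isotopy.
\item If $\sigma$ is unimodular, then $\sigma^\perp$ is a torus. In general it is disconnected and all of its components occur, as in \cite{Zhou}.
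\item Ambient diffeomorphisms and standard inclusions are meant as in \cite[Section 7]{K}. They are written out in Section \ref{sec:covers}.
\end{enumerate}
\end{remark}

\subsection{Relations to existing work}

The theorem is Ko\v{z}evnikov's, and our contribution is the proof. We use no result of \cite{K}, \cite{GS} or \cite{Zhou}, but several ingredients have precedents.

The mollified coordinates of Section \ref{sec:mollified}, their scaling action and the charts of Section \ref{sec:covers} appear in \cite[Section 7.3 and Appendix B.4]{K}. There they serve to describe a smoothing to which the skeleton is isotoped. Here the potential itself is built from them, so no such isotopy is needed. Smoothed support functions were used earlier to rotate the phases of monomials \cite{Hanlon,AGIS}, and the map $T$ of Section \ref{sec:comparison} is of this kind. The passage to $T^*M_{S^1}$ by a Legendre transform follows \cite{Zhou}, and our function $F$ is a variant of Guillemin's symplectic potential \cite{Guillemin}. Our limit resembles a tailored variety, in that small monomials are absent from its equations.

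Haase and Zharkov \cite[Theorem 2.5]{HZ} proved that the tropical counterpart of $S$ is homeomorphic to a sphere. We borrow their vectors $m_j$ and give a convexity argument that produces a diffeomorphism. Our use of the curve selection lemma goes back to Milnor \cite{Milnor}. Other comparisons between tailored and algebraic Liouville structures are discussed in \cite[Appendix B]{GHHPS} and \cite{HS}. A gluing approach to mirror symmetry for complete intersections, which avoids the global skeleton, is given in \cite{MSZ}. We do not revisit the applications to mirror symmetry in \cite{K}.

\subsection{Summary of the paper}

Section \ref{sec:nef} shows that $Z_\beta$ is smooth and bounds the critical points of a class of potentials. Section \ref{sec:potentials} constructs our potential and proves convergence in moment coordinates. Section \ref{sec:skeleton} computes the skeleton of the limit, and Section \ref{sec:comparison} transfers the result to $Z_\beta$. Finally, Section \ref{sec:combinatorics} identifies $S$ with a sphere and describes the cover.

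Throughout, $\beta$ is sufficiently large, and constants implicit in $O(\cdot)$ depend neither on $\beta$ nor on the point considered. We fix a Euclidean norm $|\cdot|$ on $N_\R$.

\section{Nef partitions and dominant monomials}\label{sec:nef}

In this section we express the hypotheses as inequalities and derive the one estimate that we need on the non-compact variety $Z_\beta$.

\subsection{Combinatorics}

We recall the basic facts about nef partitions \cite{Borisov,BB}. Let $\psi_j$ be the support function of $\Delta_j$. These functions are convex, non-negative and integral on $N$, and their sum equals $1$ on $\partial\Delta^\vee$. In particular, each of them is linear on every cone of $\Sigma$. We have $\mA=\mA_1\sqcup\dots\sqcup\mA_r$ and
\begin{equation}\label{eq:nef}
\nabla_j=\conv(\{0\}\cup\mA_j),\qquad \psi_j(\alpha)=\delta_{jk}\quad\text{for }\alpha\in\mA_k .
\end{equation}
\emph{Irreducibility} means that $0\notin\relint\sum_{j\in I}\nabla_j$ for every non-empty proper subset $I\subset\{1,\dots,r\}$. It is used only in Section \ref{sec:sphere}.

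\begin{definition}
For $H\in\R^\mA$ and a maximal cone $\sigma$, let $u_\sigma(H)\in M_\R$ be the linear function that agrees with $H$ on $\sigma(1)$. We say that $H$ \emph{has gap $\kappa\ge0$} if
\[
\langle\alpha,u_\sigma(H)\rangle\le H(\alpha)-\kappa\quad\text{for all maximal }\sigma\text{ and all }\alpha\in\mA\setminus\sigma(1).
\]
\end{definition}

That $h$ induces a refined star-shaped triangulation with fan $\Sigma$ means that it has a positive gap, say $2\kappa$. Each $\psi_j$ has gap $0$ by convexity. Since $u_\sigma$ is linear in $H$, we obtain for large $\beta$:
\begin{equation}\label{eq:gap}
\beta h+\sum_j a_j\psi_j+O(\log\beta)\ \text{ has gap }\kappa\beta\text{, for all }a_1,\dots,a_r\ge0 .
\end{equation}

\begin{lemma}\label{lem:polytope}
Suppose that $H$ has gap $0$. Then the function on $N_\R$ that equals $u_\sigma(H)$ on each maximal cone $\sigma$ is convex. Moreover, the polyhedron $\{\rho\in M_\R:\langle\alpha,\rho\rangle\le H(\alpha)\text{ for all }\alpha\in\mA\}$ is the convex hull of the points $u_\sigma(H)$.
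\end{lemma}

\begin{proof}
The polyhedron contains every $u_\sigma(H)$. If $\rho$ lies in it and $p\in\sigma$, then expanding $p$ in the basis $\sigma(1)$ gives $\langle p,\rho\rangle\le\langle p,u_\sigma(H)\rangle$. So the function in question is the support function of both sets.
\end{proof}

\subsection{Geometry}

Write points of $M_\Cs$ as $(\theta,\rho)\in M_{S^1}\times M_\R$, so that $z^\alpha=e^{\langle\alpha,\rho+i\theta\rangle}$. Put $b(\alpha)=\beta h(\alpha)-\log|c_\alpha|$ and choose $\Theta_\alpha\in\R$ with $c_\alpha=|c_\alpha|e^{i\Theta_\alpha}$. Then $|w_\alpha|=e^{\langle\alpha,\rho\rangle-b(\alpha)}$. Define convex functions on $M_\R$ by
\[
\Gamma_j=\sum_{\alpha\in\mA_j}|w_\alpha|,\qquad \Gamma=\Gamma_1+\dots+\Gamma_r .
\]
Since $0$ is interior to $\conv(\mA)$, the function $\Gamma$ has positive definite Hessian and grows faster than linearly. Its differential is $d\Gamma=\sum_\alpha|w_\alpha|\alpha\in N_\R$. On $Z_\beta$ we have $\Gamma_j\ge1$.

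\begin{lemma}\label{lem:dominant}
Let $\varepsilon=e^{-\kappa\beta/\#\Sigma}$. At every point of $Z_\beta$ there is a maximal cone $\sigma$ such that $|w_\alpha|\le\varepsilon\Gamma_j$ for all $j$ and all $\alpha\in\mA_j\setminus\sigma(1)$.
\end{lemma}

\begin{proof}
The function $H=b+\sum_j\log\Gamma_j(\rho)\,\psi_j$ has gap $\kappa\beta$ by \eqref{eq:gap}. For $\alpha\in\mA_j$ we have $e^{\langle\alpha,\rho\rangle-H(\alpha)}=|w_\alpha|/\Gamma_j\le1$. By Lemma \ref{lem:polytope}, $\rho$ is a convex combination of the points $u_\sigma(H)$. Choose $\sigma$ whose coefficient is at least $1/\#\Sigma$. Then $\langle\alpha,\rho\rangle\le H(\alpha)-\kappa\beta/\#\Sigma$ for $\alpha\notin\sigma(1)$.
\end{proof}

\begin{proposition}\label{prop:critical}
For large $\beta$, the variety $Z_\beta$ is smooth of complex codimension $r$. There is also a constant $R\ge r$, independent of $\beta$, with the following property. If $z\in Z_\beta$ and $\mu\in N_\R$ satisfy
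\[
|\mu-d\Gamma(z)|\le3\sum_{\alpha\in\mA}|\alpha|\qquad\text{and}\qquad\langle\mu,d\rho\rangle|_{T_zZ_\beta}=0,
\]
then $\Gamma(z)\le R$.
\end{proposition}

\begin{proof}
In logarithmic coordinates, the differential of the $j$-th equation is $\xi_j=\sum_{\alpha\in\mA_j}w_\alpha\alpha\in N_\C$. Take $\sigma$ from Lemma \ref{lem:dominant}, and let $\|\cdot\|$ be the $\ell^1$-norm in the basis $\sigma(1)$. The terms of $\xi_j$ with $\alpha\notin\sigma(1)$ contribute $O(\varepsilon\Gamma_j)$, so
\begin{equation}\label{eq:independent}
\Big\|\sum_j\nu_j\xi_j\Big\|\ge\frac12\sum_j|\nu_j|\Gamma_j\qquad\text{for all }\nu\in\C^r .
\end{equation}
Hence the $\xi_j$ are independent, which proves smoothness.

Now let $\mu$ be as stated. The complex linear form $\langle\mu,d\rho+i\,d\theta\rangle$ vanishes on the complex subspace $T_zZ_\beta$, because its real part does. Thus $\mu=\sum_k\nu_k\xi_k$ for some $\nu\in\C^r$. As $\|\mu\|=O(\Gamma)$, the bound \eqref{eq:independent} gives $|\nu_k|\Gamma_k=O(\Gamma)$ for all $k$. Choose $j$ with $\Gamma_j\ge\Gamma/r$, so that $\nu_j=O(1)$, and put $m=u_\sigma(\psi_j)$. The equations of $Z_\beta$ give $\langle\xi_k,m\rangle=\delta_{jk}+O(\varepsilon\Gamma_k)$, while $\langle d\Gamma,m\rangle=\Gamma_j+O(\varepsilon\Gamma)$. Pairing $\mu$ with $m$, we find
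\[
\Gamma/r\le\Gamma_j=\nu_j+O(1+\varepsilon\Gamma)=O(1+\varepsilon\Gamma).
\]
Since $\varepsilon\to0$, this bounds $\Gamma$.
\end{proof}

\section{K\"ahler potentials}\label{sec:potentials}

In this section we construct the potential. We first write down its Legendre transform on a fixed ball in $N_\R$, and then extend it to the whole torus.

\subsection{Mollified coordinates}\label{sec:mollified}

Every $p\in N_\R$ is uniquely a positive combination of the ray generators of a cone of $\Sigma$. Write this as $p=\sum_{\alpha\in\mA}x_\alpha(p)\alpha$, where $x_\alpha\equiv0$ if $\alpha$ does not generate a ray of $\Sigma$. The functions $x_\alpha$ are continuous and piecewise linear. Fix an even smooth function $\eta\ge0$ on $N_\R$ with integral $1$. We take its support so small that $|\langle y,\ell\rangle|\le\frac13$ for all $y\in\supp\eta$ and all linear pieces $\ell$ of the functions $x_\alpha$. Define
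\[
P_\alpha=\eta*x_\alpha\ge0,\qquad t_\sigma=\eta*\mathbf 1_\sigma\quad(\sigma\text{ maximal}).
\]
The $t_\sigma$ form a partition of unity. We call $\alpha$ \emph{active} at $p$ if $P_\alpha(p)>1$, and we write $E=p\,\partial_p$ for the Euler vector field.

\begin{lemma}\label{lem:mollified}
The functions $P_\alpha$ have the following properties.
\begin{enumerate}[(a)]
\item $\sum_\alpha P_\alpha(p)\alpha=p$ and $|P_\alpha-x_\alpha|\le\frac13$.
\item $\sum_\alpha H(\alpha)\,dP_\alpha=\sum_\sigma t_\sigma u_\sigma(H)$ for every $H\in\R^\mA$. If $H$ has gap $0$, then $\sum_\alpha H(\alpha)P_\alpha$ is convex.
\item If $\alpha$ is active at $p$, then $x_\alpha(p)>\frac23$, and $t_\sigma(p)=0$ unless $\alpha\in\sigma(1)$. Moreover, at $p$,
\begin{equation}\label{eq:dual}
\langle\alpha,dP_\gamma\rangle=\delta_{\alpha\gamma}\ \text{ for all }\gamma\in\mA,\qquad EP_\alpha>0 .
\end{equation}
\item Let $c$ be a constant, and let each $k_\alpha$ be a smooth function that vanishes where $\alpha$ is inactive. Then the flow of $cE+\sum_\alpha k_\alpha\alpha$ preserves the relative interior of each cone of $\Sigma$, and $\dot x_\alpha=cx_\alpha+k_\alpha$ along it.
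\end{enumerate}
\end{lemma}

\begin{proof}
Convolution with $\eta$ fixes linear functions, and $|x_\alpha(p+y)-x_\alpha(p)|\le\frac13$ for $y\in\supp\eta$. This gives (a). The function $\sum_\alpha H(\alpha)x_\alpha$ equals $u_\sigma(H)$ on $\sigma$, so (b) follows from Lemma \ref{lem:polytope} by convolution.

In (c) we have $x_\alpha(p)>\frac23$, hence $x_\alpha>\frac13$ on $p+\supp\eta$. So every cone meeting this set has $\alpha$ as a ray generator. Applying (b) to the indicator function of $\gamma$ gives the first part of \eqref{eq:dual}. If $\ell$ is the linear piece of $x_\alpha$ at $p+y$, then $\langle p,\ell\rangle=x_\alpha(p+y)-\langle y,\ell\rangle>0$. Averaging over $y$ gives the second part.

For (d), every $\alpha$ that is active at a point of $\relint\sigma$ belongs to $\sigma(1)$. Hence the field is tangent to $\relint\sigma$ and has the stated form in the linear coordinates on $\sigma$. Since $k_\alpha=0$ when $x_\alpha\le\frac23$, a positive coordinate cannot reach zero in finite time.
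\end{proof}

Fix a smooth function $g\colon\R\to\R_{\ge0}$ that vanishes on $(-\infty,1]$, has $g'>0$ on $(1,\infty)$, equals $\exp(-e^{1/(x-1)})$ for $x$ slightly larger than $1$, and equals $x$ for $x\ge2$. The formula near $1$ ensures that $v=g/g'$ extends smoothly by zero to $\R$, and that $g'/\sqrt g$ is bounded. Put
\[
g_\alpha=g(P_\alpha),\qquad g'_\alpha=g'(P_\alpha),\qquad G_j=\sum_{\alpha\in\mA_j}g_\alpha,\qquad G=G_1+\dots+G_r .
\]
We have $|g_\alpha-P_\alpha|\le2$. By Lemma \ref{lem:mollified}, $G$ is proper, $G(0)=0$, and $EG>0$ wherever $G>0$. The objects in Theorem \ref{thm:main} are
\[
K_0=M_{S^1}\times\{G\le R+1\},\qquad S=\{G_1=\dots=G_r=1\}.
\]

The vector fields $V_\alpha=v(P_\alpha)\alpha$ grow at most linearly. By \eqref{eq:dual}, they commute and satisfy $V_\alpha g_\gamma=\delta_{\alpha\gamma}g_\alpha$. They therefore generate a smooth \emph{scaling action} of $\R_{>0}^\mA$ on $N_\R$ with
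\[
g_\alpha(s\cdot p)=s_\alpha\,g_\alpha(p).
\]
By Lemma \ref{lem:mollified}(d), this action preserves the relative interior of every cone. We let $\R_{>0}^r$ act through $s_\alpha=s_j$ for $\alpha\in\mA_j$, so that $G_j(s\cdot p)=s_jG_j(p)$. It follows that $(1,\dots,1)$ is a regular value of $(G_1,\dots,G_r)$, and that $S$ is a closed manifold transverse to the relative interior of every cone.

\subsection{The potential in moment coordinates}

Fix a closed ball $B\subset N_\R$ containing $\{G\le R+6\}$. Put
\[
\tilde g(x)=g(x)+\beta^{-2}e^x,\qquad Q(x)=\int_0^x\log\tilde g,\qquad
F=\sum_{\alpha\in\mA}\big(b(\alpha)P_\alpha+Q(P_\alpha)\big).
\]
We use $\rho=dF(p)$ as a change of coordinates. The modulus of $w_\alpha$ then becomes
\[
g_\alpha^\beta(p)=\exp\big(\langle\alpha,dF(p)\rangle-b(\alpha)\big).
\]

\begin{proposition}\label{prop:convergence}
For large $\beta$, the Hessian of $F$ is positive definite on $B$. As $\beta\to\infty$, we have $g^\beta_\alpha\to g_\alpha$ in $C^1(B)$ for every $\alpha\in\mA$.
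\end{proposition}

\begin{proof}
For $p\in B$, put $H_p(\alpha)=b(\alpha)+\log\tilde g(P_\alpha(p))$. Then $H_p=\beta h+O(\log\beta)$, so $H_p$ has gap $0$ by \eqref{eq:gap}. At $p$ we have
\[
dF=\sum_\alpha H_p(\alpha)\,dP_\alpha,\qquad
\Hess F=\sum_\alpha H_p(\alpha)\Hess P_\alpha+\sum_\alpha Q''(P_\alpha)\,dP_\alpha^2 .
\]
The first sum in the Hessian is positive semidefinite by Lemma \ref{lem:mollified}(b). The second is positive definite, because $Q''>0$ and the $dP_\alpha$ span $M_\R$ by Lemma \ref{lem:mollified}(a). For $x>1$,
\[
Q''\le1+\frac{g'}{g+\beta^{-2}}\le1+\frac{\beta g'}{2\sqrt g},
\]
and $Q''=1$ for $x\le1$. Hence $\Hess F=O(\beta)$ on $B$.

By Lemma \ref{lem:mollified}(b,c),
\[
\langle\alpha,dF(p)\rangle=\sum_\sigma t_\sigma(p)\langle\alpha,u_\sigma(H_p)\rangle\le H_p(\alpha),
\]
with equality if $\alpha$ is active. So where $\alpha$ is active, $g^\beta_\alpha-g_\alpha=\beta^{-2}e^{P_\alpha}$, which is $O(\beta^{-2})$ together with its derivative. Where $\alpha$ is inactive, $g_\alpha$ and $dg_\alpha$ vanish, while $g^\beta_\alpha=O(\beta^{-2})$ and $dg_\alpha^\beta=g_\alpha^\beta\Hess F(\alpha,\cdot)=O(\beta^{-1})$.
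\end{proof}

Thus $dF$ embeds $B$ in $M_\R$, and $\Gamma\circ dF\to G$ uniformly on $B$. For large $\beta$, the convex set $\{\Gamma\le R+5\}$ contains $dF(0)$ and misses $dF(\partial B)$. Therefore
\begin{equation}\label{eq:inside}
\{\Gamma\le R+5\}\subset dF(\operatorname{int}B).
\end{equation}

\subsection{Extension to the whole torus}

\begin{proposition}\label{prop:potential}
For large $\beta$ there is a smooth function $\varphi$ on $M_\R$, with positive definite Hessian, such that:
\begin{enumerate}[(a)]
\item outside a compact set, $\varphi$ is a positive multiple of $\Gamma$ plus a constant;
\item $d\varphi\colon M_\R\to N_\R$ is a diffeomorphism whose inverse equals $dF$ on $\{G\le R+2\}$;
\item $G(d\varphi)<R+1$ at every critical point of $\varphi|_{Z_\beta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $dF(B)$, define the Legendre transform $\varphi_0(\rho)=\langle p,\rho\rangle-F(p)$, where $\rho=dF(p)$. It has positive definite Hessian, and $d\varphi_0=p$. Let $\widetilde\max$ be a regularised maximum: a smooth convex function of two variables that equals the maximum when they differ by at least $1$, and whose partial derivatives are non-negative with sum $1$. Choose $a>1+\max|\varphi_0|$. Using \eqref{eq:inside}, set
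\[
\varphi=\widetilde\max\big(\varphi_0,\ a(\Gamma-R-4)\big)\quad\text{on }\{\Gamma\le R+5\},
\]
and $\varphi=a(\Gamma-R-4)$ elsewhere. This function is smooth, has positive definite Hessian, and equals $\varphi_0$ on $\{\Gamma\le R+3\}$. It satisfies (a), so it grows faster than linearly, and (b) follows.

On $\{\Gamma\le R+5\}$, a positive multiple of $d\varphi$ is a convex combination of $p$ and $d\Gamma$, and
\[
|p-d\Gamma|=\Big|\sum_\alpha(P_\alpha-g_\alpha^\beta)\alpha\Big|\le3\sum_\alpha|\alpha| .
\]
Elsewhere $d\varphi=a\,d\Gamma$. By Proposition \ref{prop:critical}, every critical point of $\varphi|_{Z_\beta}$ has $\Gamma\le R$. At such a point $d\varphi=p$ and $G(p)<R+1$.
\end{proof}

As a function on $M_\Cs$, $\varphi$ is exhausting and strictly plurisubharmonic. The map
\[
\Phi\colon M_\Cs\to T^*M_{S^1},\qquad\Phi(\theta,\rho)=(\theta,d\varphi(\rho)),
\]
is a diffeomorphism, and $\Phi^*\lambda_0=-d^c\varphi$.

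\section{Computation of the skeleton}\label{sec:skeleton}

In this section we study the limit suggested by Proposition \ref{prop:convergence}. The parameter $\beta$ does not appear, and all calculations are exact.

\subsection{Set-up and notation}

For $\Theta\in\R^\mA$, write $\theta_\alpha=\langle\alpha,\theta\rangle+\Theta_\alpha$ and define
\[
f_j=\sum_{\alpha\in\mA_j}g_\alpha e^{i\theta_\alpha},\qquad Y_\Theta=\{f_1=\dots=f_r=1\}\subset T^*M_{S^1}.
\]

\begin{theorem}\label{thm:model}
For every $\Theta$, the set $Y_\Theta$ is a symplectic submanifold of codimension $2r$, and $(Y_\Theta\cap K_0,\lambda_0)$ is a Liouville domain. For $\Theta=0$, its skeleton is the singular Lagrangian $(M_{S^1}\times S)\cap\eL_\Sigma$.
\end{theorem}

We shall use the functions
\[
e_\alpha=Eg_\alpha,\qquad d_\alpha=g_\alpha g_\alpha',\qquad D_j=\sum_{\alpha\in\mA_j}d_\alpha .
\]
By \eqref{eq:dual}, $e_\alpha$ and $d_\alpha$ are positive where $\alpha$ is active, and they vanish elsewhere. On $Y_\Theta$ every $\mA_j$ has an active element, so $D_j>0$. We also have $G_j\ge1$ there, with equality exactly when $e^{i\theta_\alpha}=1$ for all active $\alpha\in\mA_j$.

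\subsection{Calculations}

\begin{lemma}\label{lem:lyapunov}
The set $Y_\Theta$ is a symplectic submanifold of codimension $2r$, and its Liouville vector field $X$ satisfies
\begin{equation}\label{eq:lyapunov}
XG_j=\frac1{D_j}\sum_{\alpha,\gamma\in\mA_j}e_\alpha d_\gamma\big(1-\cos(\theta_\alpha-\theta_\gamma)\big).
\end{equation}
In particular $XG_j\ge0$, with equality exactly where $G_j=1$.
\end{lemma}

\begin{proof}
For $\nu\in\C^r$, define $X_\nu$ by $\iota_{X_\nu}d\lambda_0=d\IM\sum_j\nu_jf_j$. Explicitly,
\begin{equation}\label{eq:hamiltonian}
\dot p=\sum_j\sum_{\alpha\in\mA_j}g_\alpha\RE(\nu_je^{i\theta_\alpha})\,\alpha,\qquad
\dot\theta=-\sum_j\sum_{\alpha\in\mA_j}g'_\alpha\IM(\nu_je^{i\theta_\alpha})\,dP_\alpha .
\end{equation}
Only active elements contribute. So by \eqref{eq:dual}, for active $\alpha\in\mA_j$,
\[
X_\nu g_\alpha=d_\alpha\RE(\nu_je^{i\theta_\alpha}),\qquad
X_\nu\theta_\alpha=-g'_\alpha\IM(\nu_je^{i\theta_\alpha}).
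\]
Hence $X_\nu(g_\alpha e^{i\theta_\alpha})=d_\alpha\bar\nu_j$. This also holds for inactive $\alpha$, and summing gives
\[
X_\nu f_j=D_j\bar\nu_j .
\]
Along $Y_\Theta$, the differential of $f=(f_1,\dots,f_r)$ thus maps $\{X_\nu:\nu\in\C^r\}$ isomorphically onto $\C^r$. This space is the symplectic orthogonal of $\ker df$, so $Y_\Theta$ is a symplectic submanifold of codimension $2r$.

The field $X$ is the symplectic projection of $E$ to $TY_\Theta$. That is,
\begin{equation}\label{eq:liouville}
X=E-X_\nu,\qquad\text{where}\quad D_j\bar\nu_j=Ef_j=\sum_{\alpha\in\mA_j}e_\alpha e^{i\theta_\alpha}.
\end{equation}
Substituting this $\nu_j$ into $XG_j=\sum_{\alpha\in\mA_j}e_\alpha-\sum_{\gamma\in\mA_j}d_\gamma\RE(\nu_je^{i\theta_\gamma})$ gives \eqref{eq:lyapunov}. The right-hand side of \eqref{eq:lyapunov} vanishes exactly when all active $\alpha\in\mA_j$ have the same phase. Since $f_j=1$, this happens exactly when $G_j=1$.
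\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
By Lemma \ref{lem:lyapunov}, $XG>0$ wherever $G>r$. As $R+1>r$, the set $Y_\Theta\cap K_0$ is a Liouville domain. For any $c>r$, the function $XG$ has a positive lower bound on the compact set $Y_\Theta\cap K_0\cap\{G\ge c\}$. So every trajectory that meets $\{G>r\}$ reaches the boundary.

Now let $\Theta=0$. We have shown that the skeleton consists of the points whose forward trajectories stay in
\[
Y^+=Y_0\cap\{G=r\}=\{(\theta,p):\ p\in S,\ e^{i\theta_\alpha}=1\text{ for all active }\alpha\}.
\]
On $Y^+$, Equation \eqref{eq:liouville} gives the real numbers $\nu_j=EG_j/D_j$, which depend only on $p$. By \eqref{eq:hamiltonian}, the field $X$ is given there by
\begin{equation}\label{eq:reduced}
\dot\theta=0,\qquad\dot p=p-\sum_j\sum_{\alpha\in\mA_j}\nu_jg_\alpha\,\alpha .
\end{equation}
The second equation defines a vector field on $\{G_1,\dots,G_r>0\}$ that annihilates every $G_j$, and hence a flow on $S$. By Lemma \ref{lem:mollified}(d), this flow preserves $S\cap\relint\sigma$ for each $\sigma$, and $\dot x_\alpha=x_\alpha$ whenever $\alpha$ is inactive.

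Let $p\in S\cap\relint\sigma$, with trajectory $p(t)$. Such a point $(\theta,p)$ lies in $\eL_\Sigma$ exactly when $\theta\in\sigma^\perp$. Suppose first that $\theta\in\sigma^\perp$. All elements active at $p(t)$ belong to $\sigma(1)$, so the curve $(\theta,p(t))$ stays in $Y^+$. By \eqref{eq:reduced} it is a trajectory of $X$, and $(\theta,p)$ lies in the skeleton.

Conversely, suppose that $(\theta,p)$ lies in the skeleton. Its forward trajectory stays in $Y^+$, so it equals $(\theta,p(t))$. If some $\alpha\in\sigma(1)$ were inactive for all $t\ge0$, then $x_\alpha(p(t))=e^tx_\alpha(p)$ would be unbounded on the compact set $S$. Hence every $\alpha\in\sigma(1)$ is active at some time, which forces $e^{i\theta_\alpha}=1$. Thus $\theta\in\sigma^\perp$.

Finally, each non-empty stratum $\sigma^\perp\times(S\cap\relint\sigma)$ is a manifold of dimension $n-r$ on which $\lambda_0$ vanishes, so it is Lagrangian in $Y_0$.
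\end{proof}

\section{Comparison of Liouville domains}\label{sec:comparison}

In this section we pass from the limit back to $Z_\beta$. Recall that the members of a smooth family of Liouville domains are Liouville isomorphic \cite[Lemma 2.2]{Seidel}.

\subsection{Perturbation to the limit}

Take $\Theta_\alpha=\arg c_\alpha$ as in Section \ref{sec:nef}, and put $f_j^\beta=\big(\sum_{\alpha\in\mA_j}w_\alpha\big)\circ\Phi^{-1}$. On the compact set $K_1=M_{S^1}\times\{G\le R+2\}$ we have $f^\beta_j=\sum_{\alpha\in\mA_j}g^\beta_\alpha e^{i\theta_\alpha}$. Hence $f^\beta\to f$ in $C^1(K_1)$ by Proposition \ref{prop:convergence}. Fix a smooth function $\chi$ that equals $1$ near $K_0$ and is supported in the interior of $K_1$. For $t\in[0,1]$, define
\[
Z^t=\{f^\beta+t\chi\,(f-f^\beta)=(1,\dots,1)\}\subset T^*M_{S^1}.
\]
Then $Z^0=\Phi(Z_\beta)$ and $Z^1\cap K_0=Y_\Theta\cap K_0$.

\begin{lemma}\label{lem:family}
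For large $\beta$, the $Z^t$ form a smooth family of symplectic submanifolds, constant outside $K_1$, and the $Z^t\cap K_0$ form a smooth family of Liouville domains.
\end{lemma}

\begin{proof}
Consider the following conditions on a map to $\C^r$, along its fibre over $(1,\dots,1)$ in $K_1$. Its differential is surjective with symplectic kernel, and on $\partial K_0$ the symplectic projection of $E$ to this kernel pairs positively with $dG$. These are open conditions on the $1$-jet, and $f$ satisfies them by Lemma \ref{lem:lyapunov}. By compactness, so does every map that is $C^1$-close to $f$ on $K_1$. Outside $\supp\chi$, the set $Z^t$ agrees with $\Phi(Z_\beta)$, which is symplectic because $Z_\beta$ is a complex submanifold.
\end{proof}

\subsection{The algebraic Liouville structure}

We recall the domain associated to a smooth affine variety $Z$ in \cite[Section 4b]{Seidel}. Choose a smooth projective compactification whose boundary is a normal crossings divisor, cut out (with multiplicities) by a section $s$ of an ample line bundle. For a positively curved metric, put $\varphi_c=-\log\|s\|$. The domain is a large sublevel set of $\varphi_c$ with the form $-d^c\varphi_c$, and its Liouville isomorphism class does not depend on the choices. We may therefore take the bundle to be very ample and use a Fubini--Study metric. Then $e^{2\varphi_c}$ is a proper real polynomial function on $Z$.

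\begin{proposition}\label{prop:seidel}
The domain $Z^0\cap K_0$ is Liouville isomorphic to the domain associated to the affine variety $Z_\beta$.
\end{proposition}

\begin{proof}
Identify it through $\Phi$ with a subdomain $A'$ of $(Z_\beta,-d^c\varphi)$, where the Liouville field is the gradient of $\varphi$. Let $c>\max_{A'}\varphi$. By Proposition \ref{prop:potential}(c), there are no critical points in the compact set $\{\varphi\le c\}\setminus\operatorname{int}A'$. So every trajectory in this set runs from $\partial A'$ to $\{\varphi=c\}$, and $A'$ has the same completion as $\{\varphi\le c\}$.

Next, consider the set of points of $Z_\beta$ at which some convex combination of the differentials of $\Gamma|_{Z_\beta}$ and $e^{2\varphi_c}$ vanishes. It is semialgebraic, and we claim that it is bounded. Otherwise, the curve selection lemma \cite[Theorem 2.5.5]{BCR}, applied at infinity, gives a semialgebraic path in this set that leaves every compact subset of $Z_\beta$. Along the path, both proper functions are semialgebraic and tend to $+\infty$. Hence both eventually have positive derivative, which contradicts the definition of the set.

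By the claim and Proposition \ref{prop:potential}(a), the critical points of all the functions $(1-t)\varphi+t\varphi_c$, for $t\in[0,1]$, lie in one compact subset of $Z_\beta$. These functions are strictly plurisubharmonic and uniformly proper. For large $c$, their sublevel sets at height $c$ thus form a smooth family of Liouville domains, joining $\{\varphi\le c\}$ to $\{\varphi_c\le c\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)--(iii)]
By Lemma \ref{lem:family} and isotopy extension, there is a compactly supported diffeomorphism $\Xi$ of $T^*M_{S^1}$ with $\Xi(Z^0)=Z^1$. To remove the phases, define
\[
T(\theta,p)=\Big(\theta+\sum_\alpha\Theta_\alpha\,dP_\alpha(p),\ p\Big).
\]
This is a symplectomorphism, since it translates $\theta$ by the differential of a function of $p$. It preserves $K_0$, and $T(Y_\Theta)=Y_0$ by \eqref{eq:dual}. Put $\Psi=T\circ\Xi\circ\Phi$.

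The submanifold $\Psi(Z_\beta)=T(Z^1)$ is symplectic, which proves (i). Its intersection with $K_0$ is $Y_0\cap K_0$, so $\Psi$ identifies $(A,\lambda)$ with $(Y_0\cap K_0,\lambda_0)$. Theorem \ref{thm:model} now gives (iii). The families of Liouville domains $Y_{t\Theta}\cap K_0$ and $Z^t\cap K_0$ join $Y_0\cap K_0$ to $Z^0\cap K_0$, so (ii) follows from Proposition \ref{prop:seidel}.
\end{proof}

\section{Combinatorics of the skeleton}\label{sec:combinatorics}

It remains to show that $S$ is a sphere and to construct the cover.

\subsection{The sphere}\label{sec:sphere}

We shall project $S$ onto the boundary of a convex body. Since $0\in\operatorname{int}\Delta=\sum_j\relint\Delta_j$, we can choose $m_j\in\relint\Delta_j$ with $\sum_jm_j=0$. Let $W\subset M_\R$ be their span.

\begin{lemma}\label{lem:perron}
We have $\dim W=r-1$. At every $\rho\in M_\R$, the covectors $d\Gamma_k|_W$ span $W^*$. Up to scale they satisfy exactly one linear relation $\sum_ka_k\,d\Gamma_k|_W=0$, and in it we may take all $a_k>0$.
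\end{lemma}

\begin{proof}
Consider the matrix $L_{kj}=d\Gamma_k(m_j)=\sum_{\alpha\in\mA_k}|w_\alpha|\langle\alpha,m_j\rangle$. Its rows sum to zero. By \eqref{eq:nef}, each $\alpha\in\mA_k$ is non-positive on $\Delta_j$ for $j\ne k$, so the off-diagonal entries are non-positive.

We claim that $L$ is irreducible. Suppose that $I$ is a non-empty proper subset with $L_{kj}=0$ for $k\in I$ and $j\notin I$, and put $\mA_I=\bigcup_{k\in I}\mA_k$. For $j\notin I$, each $\alpha\in\mA_I$ vanishes at $m_j\in\relint\Delta_j$, and hence on all of $\Delta_j$. Write $0=\sum_{\alpha\in\mA}s_\alpha\alpha$ with all $s_\alpha>0$ and $\sum s_\alpha<1$, and put
\[
y=\sum_{\alpha\notin\mA_I}s_\alpha\alpha=-\sum_{\alpha\in\mA_I}s_\alpha\alpha .
\]
The first expression is non-positive on $\Delta_k$ for $k\in I$, and the second vanishes on $\Delta_j$ for $j\notin I$. So $y\le0$ on $\Delta$, and therefore $y=0$. But $\sum_{\alpha\in\mA_k}s_\alpha\alpha\in\relint\nabla_k$ for each $k$. Thus $0\in\relint\sum_{k\in I}\nabla_k$, contrary to the irreducibility of the nef partition.

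For large $c$, the matrix $c\,\mathrm{Id}-L$ is non-negative and irreducible, and $(1,\dots,1)$ is a positive eigenvector with eigenvalue $c$. By the Perron--Frobenius theorem, this eigenvalue is simple and has a positive left eigenvector. So $L$ has rank $r-1$, and its left kernel is spanned by a positive vector. Since $\dim W\le r-1$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:sphere}
The manifold $S$ is diffeomorphic to the standard sphere $S^{n-r}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:convergence}, $\Gamma_j\circ dF\to G_j$ in $C^1(B)$. A compact regular level set is stable under $C^1$-small perturbations. Together with \eqref{eq:inside}, this shows that for large $\beta$ the set $S'=\{\Gamma_1=\dots=\Gamma_r=1\}\subset M_\R$ is a regular level set diffeomorphic to $S$. Moreover, all $\Gamma_j$ are less than $1$ at $\rho_0=dF(0)$. So $\mathcal C=\{\Gamma_1,\dots,\Gamma_r\le1\}$ is a compact convex set with $\rho_0$ in its interior. Let $\pi\colon M_\R\to M_\R/W\cong\R^{n-r+1}$ be the projection.

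For $\rho\in S'$, put $\xi=\sum_ka_k\,d\Gamma_k(\rho)$ with $a_k>0$ from Lemma \ref{lem:perron}, so that $\xi|_W=0$. The function $\sum_ka_k\Gamma_k$ is strictly convex. Hence, for $\rho'\in\mathcal C\setminus\{\rho\}$,
\begin{equation}\label{eq:support}
\langle\xi,\rho'-\rho\rangle<\sum_ka_k\big(\Gamma_k(\rho')-1\big)\le0 .
\end{equation}
It follows that $\pi$ maps $S'$ injectively into $\partial\pi(\mathcal C)$.

Conversely, let $\rho\in\mathcal C$ with $\pi(\rho)\in\partial\pi(\mathcal C)$. Some non-zero linear function vanishing on $W$ attains its maximum over $\mathcal C$ at $\rho$. Since all the inequalities defining $\mathcal C$ are strict at $\rho_0$, this function is a non-negative combination of those $d\Gamma_k(\rho)$ for which $\Gamma_k(\rho)=1$. By Lemma \ref{lem:perron}, every $k$ occurs, so $\rho\in S'$.

Composing $\pi$ with radial projection from $\pi(\rho_0)$ therefore gives a smooth bijection $S'\to S^{n-r}$. The kernel of its differential at $\rho$ consists of the vectors $m+t(\rho-\rho_0)\in T_\rho S'$ with $m\in W$. Applying $\xi$ and \eqref{eq:support} gives $t=0$. Then $m=0$, because the $d\Gamma_k|_W$ span $W^*$. As the dimensions agree, the map is a diffeomorphism.
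\end{proof}

\subsection{Covers of the skeleton}\label{sec:covers}

For $\sigma\in\Sigma$, let $q_\sigma\colon N_\R\to(N/\sigma)_\R=N_\R/\R\sigma$ be the quotient map. Let $U_\sigma\subset N_\R$ be the open set where all elements of $\sigma(1)$ are active. It is invariant under the scaling action.

\begin{lemma}\label{lem:charts}
The map
\[
\zeta_\sigma=\big(q_\sigma,(g_\alpha)_{\alpha\in\sigma(1)}\big)\colon U_\sigma\to(N/\sigma)_\R\times\R_{>0}^{\sigma(1)}
\]
is a diffeomorphism. The set $U_\sigma$ meets only the cones $\tau\supseteq\sigma$, and $\zeta_\sigma(U_\sigma\cap\tau)=\tau/\sigma\times\R_{>0}^{\sigma(1)}$. The functions $g_\gamma$ with $\gamma\notin\sigma(1)$ and the scaling action descend from $U_\sigma$ to $(N/\sigma)_\R$.
\end{lemma}

\begin{proof}
Every point of $(N/\sigma)_\R$ lifts to a cone containing $\sigma$, and adding large multiples of the elements of $\sigma(1)$ moves the lift into $U_\sigma$. Applying the scaling action then shows that $\zeta_\sigma$ is surjective.

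By \eqref{eq:dual}, translation by $\sum_{\alpha\in\sigma(1)}s_\alpha\alpha$ with $s_\alpha\ge0$ maps $U_\sigma$ into itself. It adds $s_\alpha$ to $P_\alpha$ and leaves the other $P_\gamma$ unchanged. Thus $\zeta_\sigma$ is a local diffeomorphism. Any two points of $U_\sigma$ in one fibre of $q_\sigma$ have a common translate of this kind. Hence $\zeta_\sigma$ is injective, and the other $P_\gamma$ descend, as do the vector fields generating the action. Finally, $x_\alpha>0$ on $U_\sigma$ for $\alpha\in\sigma(1)$, and $q_\sigma(\relint\tau)=\relint(\tau/\sigma)$ for $\tau\supseteq\sigma$. This gives the statement about cones.
\end{proof}

So $\mathrm{id}\times\zeta_\sigma$ is a diffeomorphism $\sigma^\perp\times U_\sigma\to T^*\sigma^\perp\times\R_{>0}^{\sigma(1)}$. It identifies the part of $\eL_\Sigma$ over $U_\sigma$ with $\eL_{\Sigma/\sigma}\times\R_{>0}^{\sigma(1)}$, stratum by stratum. For $\sigma\subset\tau$, the transition map $\zeta_\sigma\circ\zeta_\tau^{-1}$ is the product of the identity of $\R_{>0}^{\sigma(1)}$ with the inverse of the map $\big(q_{\tau/\sigma},(g_\gamma)_{\gamma\in\tau(1)\setminus\sigma(1)}\big)$ on $q_\sigma(U_\tau)$. Together with $\tau^\perp\subset\sigma^\perp$, this inverse defines an open embedding
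\[
\iota_{\tau/\sigma}\colon\eL_{\Sigma/\tau}\times\R_{>0}^{\tau(1)\setminus\sigma(1)}\hookrightarrow\eL_{\Sigma/\sigma}.
\]
These are the \emph{standard inclusions}. In the terminology of \cite[Section 7.3 and Appendix B.4]{K}, they come from the equivariant coherent projections $U_\sigma\to U_\sigma\cap\sigma$ given by $p\mapsto\zeta_\sigma^{-1}(0,(g_\alpha(p))_{\alpha\in\sigma(1)})$. As there, the charts on the skeleton are obtained by dividing by the action of $\R_{>0}^r$.

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Identify $\Lambda$ with $(M_{S^1}\times S)\cap\eL_\Sigma$ through $\Psi$. For transversal $\sigma$, put $\Lambda(\sigma)=\Lambda\cap(M_{S^1}\times U_\sigma)$. These sets are open in $\Lambda$, and $\Lambda(\tau)\subset\Lambda(\sigma)$ for $\sigma\subset\tau$. They cover $\Lambda$, because the active elements at any point of $S$ span a transversal cone. Let
\[
C_\sigma=\Big\{c\in\R_{>0}^{\sigma(1)}:\ \sum_{\alpha\in\sigma(1)\cap\mA_j}c_\alpha=1\text{ for all }j\Big\},
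\]
which is a product of $r$ open simplices.

On $U_\sigma$, the action of $\R_{>0}^r$ multiplies both $G_j$ and the positive function $s_j=\sum_{\alpha\in\sigma(1)\cap\mA_j}g_\alpha$ by the $j$-th coordinate. So $S\cap U_\sigma$ and $\zeta_\sigma^{-1}\big((N/\sigma)_\R\times C_\sigma\big)$ are both global slices, and
\[
p\longmapsto\big(\zeta_\sigma(s(p)^{-1}\cdot p),\ G_1(p),\dots,G_r(p)\big)
\]
is a diffeomorphism $U_\sigma\to(N/\sigma)_\R\times C_\sigma\times\R_{>0}^r$. The action preserves the cones. Taking the product with $\sigma^\perp$ therefore gives a diffeomorphism
\[
\sigma^\perp\times U_\sigma\to T^*\sigma^\perp\times C_\sigma\times\R_{>0}^r
\]
that carries $\Lambda(\sigma)$ to $\eL_{\Sigma/\sigma}\times C_\sigma\times\{(1,\dots,1)\}$ and respects the strata.

Finally, let $\sigma\subset\tau$ be transversal, and let $(y,c)\in\eL_{\Sigma/\tau}\times C_\tau$. Put $s_j=\sum_{\alpha\in\sigma(1)\cap\mA_j}c_\alpha$, and $c'_\alpha=c_\alpha/s_j$ for $\alpha\in\tau(1)\cap\mA_j$. Changing from the slice for $\tau$ to the slice for $\sigma$ is the diffeomorphism
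\[
\eL_{\Sigma/\tau}\times C_\tau\to\eL_{\Sigma/\tau}\times\R_{>0}^{\tau(1)\setminus\sigma(1)}\times C_\sigma,\qquad(y,c)\mapsto(s^{-1}\cdot y,\ c').
\]
By the formula for $\zeta_\sigma\circ\zeta_\tau^{-1}$, it turns the inclusion $\Lambda(\tau)\hookrightarrow\Lambda(\sigma)$ into $\iota_{\tau/\sigma}\times\mathrm{id}_{C_\sigma}$, as required.
\end{proof}

\end{document}
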